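# The Weinstein–Moser theorem for relative equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a relative equilibrium of a symmetric Hamiltonian system be a nondegenerate minimum of the reduced energy, and let the reduced space have dimension $2n$ there. We prove that every nearby energy level of the reduced space carries at least $n$ periodic orbits, however singular that space is. The bound is sharp and answers a question of Ginzburg and Lerman. For compact groups the same count holds on all nearby energy–momentum levels outside a thin conical neighbourhood of finitely many hyperplanes, and such an exception is necessary. We also prove the analogue of Moser's theorem for formally unstable relative equilibria, and we count the relative equilibria that bifurcate at each prescribed momentum. No assumption is made on isotropy, resonances or higher-order terms.

## 1. Introduction

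### 1.1 The problem

Weinstein [W1] proved that near a nondegenerate minimum of a Hamiltonian with $n$ degrees of freedom, every energy level carries at least $n$ periodic orbits. Moser [Mo] extended this to equilibria whose Hessian is definite only on a resonant subspace. We prove the corresponding theorems for systems with symmetry.

Let a Lie group $G$ act properly on a symplectic manifold $(M,\omega)$ with equivariant momentum map $J$, and let $h$ be a smooth invariant Hamiltonian. A point $m$ is a *relative equilibrium* with *velocity* $\xi_0\in\mathfrak g$ if $X_h(m)=\xi_0\cdot m$. A *relative periodic orbit* (RPO) is a trajectory $\gamma$, not a relative equilibrium, with $\gamma(\tau)\in G\cdot\gamma(0)$ for some *relative period* $\tau>0$. Two trajectories are *distinct* if their images in $M/G$ differ.

The reduced space $M_\mu=J^{-1}(\mu)/G_\mu$ is stratified by symplectic manifolds [SL, BL]. Its *dimension at a point* is the largest dimension of a stratum whose closure contains that point.

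Fix a relative equilibrium $m$, and put $\mu=J(m)$ and $H=G_m$. By averaging, choose the velocity $\xi_0$ to be fixed by $H$. The symplectic normal space
$$V=\ker dJ(m)/\mathfrak g_\mu\cdot m$$
is a representation of $H$ with a quadratic momentum map $J_V$. Put $Z=J_V^{-1}(0)$. Near $m$, the space $M_\mu$ is isomorphic to the cone $Z/H$.

Let $Q$ be the quadratic form on $V$ induced by $\frac12d^2(h-J^{\xi_0})(m)$, and let $A$ be its linear Hamiltonian vector field. We call $m$ a **nondegenerate minimum** if $Q>0$ on $Z\setminus\{0\}$. This does not depend on the velocity. It is weaker than the usual assumption that the Hessian is positive definite on $V$ for some velocity.

### 1.2 Previous results

Weinstein's theorem applies to the stratum of $M_\mu$ through $m$, but that stratum may be a single point. The main results beyond this are the following.

* Lerman and Tokieda [LT] obtained RPOs from periodic orbits in $V$ when $G_\mu$ is a torus, without prescribing their momentum.
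* Montaldi [M2] proved that nondegenerate RPOs of free actions persist to nearby momenta.
* Ortega [Or] bounded from below the number of RPOs with prescribed energy, momentum and isotropy. He assumes Morse-type conditions on higher-order terms of $h$.
* Ginzburg and Lerman [GL] proved the best general result known to us. If the Hessian is positive definite, each nonempty nearby energy level in $J^{-1}(\mu)$ contains **one** RPO. They asked whether there must be more orbits than Weinstein's theorem gives on the stratum through $m$, whenever that stratum is not open.

For relative equilibria, Montaldi [M1] proved that extremal ones persist to nearby momenta; see also [MR]. Ortega and Ratiu [OR] counted those on nearby energy levels. They assume a Morse–Bott condition in the formally unstable case, and impose restrictions on the group when $m$ is not a fixed point. Barbieri, Berti and Mazzucchelli [BBM] recently treated certain singular momentum levels of a 2-torus action arising in water waves.

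### 1.3 New results

**Theorem A.** *Let $m$ be a nondegenerate minimum, and let $M_\mu$ have dimension $2n$ at $m$. For every sufficiently small $E>0$, the level $\{J=\mu,\ h=h(m)+E\}$ contains at least $n$ distinct RPOs near $G\cdot m$.*

A stratum that is not open has dimension less than $2n$, so this answers the question above affirmatively.

From now on in this section $G$ is compact, and $\mathfrak g^*$ is identified with $\mathfrak g$ by an invariant inner product. Let $\mathfrak t$ be a Cartan subalgebra containing $\mu$. Every momentum near $\mu$ is conjugate to $\mu+\nu$ with $\nu\in\mathfrak t$ small.

**Theorem B.** *Let $m$ be a nondegenerate minimum. There are an invariant neighbourhood $\mathcal U$ of $m$ and finitely many $\zeta_j\in\mathfrak t$ such that for every $c>0$ there is $\delta>0$ with the following property. Let $(E,\nu)\in\mathbb R\times\mathfrak t$ satisfy $0<|E|+|\nu|<\delta$ and*
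$$|E-\langle\nu,\zeta_j\rangle|\ge c\,(|E|+|\nu|)\quad\text{for all }j.\tag{1}$$
*If the level $\mathcal U\cap\{J=\mu+\nu,\ h=h(m)+E\}$ contains a point at which $M_{\mu+\nu}$ has dimension $2n$, then it contains at least $n$ distinct RPOs.*

In particular the theorem applies throughout a cone $|\nu|\le c'E$. The hyperplanes $E=\langle\nu,\zeta_j\rangle$ come from the relative equilibria of the linearized system. Section 7 shows that the bound $n$ is sharp and that (1) cannot be omitted.

For example, take a molecule with $N\ge3$ atoms near a minimum of the potential that is nondegenerate modulo rigid motions. Each low energy level has at least $3N-6$ RPOs with zero angular momentum, and at least $3N-5$ with any given angular momentum $0<|\nu|\le c'E$. This includes collinear molecules, for which the stratum through $m$ contains only the $N-1$ stretching modes.

The next two theorems allow $m$ to be unstable. For them assume that $G$ fixes $\mu$ and $\xi_0$. This can always be arranged by passing to the symplectic cross-section at $\mu$ and to the subgroup $G_\mu\cap G_{\xi_0}$. All notions, including distinctness, then refer to that subgroup.

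Put $\mathfrak m=\mathfrak h^\perp\subset\mathfrak g$. An $H$-invariant symplectic subspace $V_0\subset V$ defines a Hamiltonian $G$-manifold
$$Y(V_0)=G\times_H(\mathfrak m\times V_0),\qquad J[g,\lambda,v]=\mathrm{Ad}_g(\lambda+J_V(v)),\tag{2}$$
the reduction of $T^*G\times V_0$ by $H$. We regard $Q$ as a function on it. In both theorems the hypothesis forces $V_0$ to be symplectic.

**Theorem C.** *Let $\tau_0>0$ and $V_0=\ker(e^{\tau_0A}-1)$. Suppose that $(Z\cap V_0)\setminus\{0\}$ is nonempty and that $Q>0$ on it. There is $c>0$ such that the following holds for all small $E>0$. Let $x\in Y(V_0)$ have $Q(x)=E$ and momentum $\nu$ with $|\nu|\le cE$, and let $Y(V_0)_\nu$ have dimension $2n$ at $x$. Then the level*
$$\{J=\mu+\nu,\ h=h(m)+\langle\nu,\xi_0\rangle+E\}$$
*contains at least $n$ distinct RPOs near $G\cdot m$, with relative periods close to $\tau_0$.*

For trivial $G$ this is Moser's theorem.

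**Theorem D.** *Let $V_0=\ker A$, and suppose that $Z\cap V_0=\{0\}$. Let $x\in Y(V_0)$ have sufficiently small momentum $\nu$, and let $Y(V_0)_\nu$ have dimension $2n$ at $x$. Then there are at least $n+1$ distinct relative equilibria near $G\cdot m$ with momentum exactly $\mu+\nu$ and velocities close to $\xi_0$.*

The hypothesis of Theorem D follows from the definiteness hypothesis of [OR, Theorem 4.1]. No Morse–Bott condition is needed.

### 1.4 Method

We treat the period and the phase shift as Lagrange multipliers in the action functional. We then reduce to finite dimensions, following [W2], and apply equivariant Lusternik–Schnirelmann theory in the manner of [FR]. Three further steps are needed.

First, powers of the equivariant symplectic class must survive near a singular level. We prove this with an integral of the kind introduced by Witten [Wi]. An analogue in the ordinary cohomology of the quotient is due to Sjamaar [Sj].

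Second, at a singular level the multipliers form a noncompact set. We control them by a cutoff adapted to the isotropy algebras and a penalty modelled on Kirwan's norm-square of the momentum map [Ki]. This is the main step, and it is uniform in the momentum.

Third, we approximate the whole linear flow by a single circle action, using Dirichlet's theorem as Lochak [Lo] does in perturbation theory. This removes any need to analyse resonances.

## 2. A perturbation theorem

Our conventions are $\iota_{X_h}\omega=dh$ and $X_{J^\xi}(y)=\xi\cdot y$, where $J^\xi=\langle J,\xi\rangle$. For a point $x$ of a Hamiltonian $G$-manifold $W$, let $V_x$ be its symplectic normal space, and put
$$n_W(x)=\tfrac12\dim V_x^{\mathfrak g_x}.$$
We use three standard facts about compact $G$.

**(N)** If $J(x)=0$, a neighbourhood of $G\cdot x$ is isomorphic to a neighbourhood of the zero section in the model (2) built from $G_x$ and $V_x$. This is the Marle–Guillemin–Sternberg normal form [GS1].

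**(S)** The stratum of the reduced space through $x$ has dimension $\dim V_x^{G_x}\le 2n_W(x)$ [SL]. So if the reduced space has dimension $2n$ at $x$, there are points $x'$ arbitrarily near $x$ with $J(x')=J(x)$ and $n_W(x')\ge n$.

**(F)** If an equivariant vector field $X$ satisfies $X(y)\notin\mathfrak g\cdot y$ on a compact set, there is an invariant smooth map $\varphi$ to a Euclidean space with $d\varphi(X)\ne0$ on that set. Indeed, $X(y)$ gives a nonzero $G_y$-fixed vector in a slice at $y$. An invariant linear form detects this vector, and after a cutoff it extends to an invariant function. Finitely many such functions suffice.

Now let $G$ be compact, let $T$ be a torus, and let $G\times T$ act on a symplectic manifold $Y$ with momentum map $(J,\Psi)$. Let $W\subset Y$ be a closed invariant symplectic submanifold. Let $q$ be a $G\times T$-invariant function with $q=0$ and $dq=0$ along $W$. Fix $a\in\operatorname{Lie}T$ and put $h_0=\Psi^a+q$. Assume one of the following.

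* **(I)** $W=Y$, so that $q=0$.
* **(II)** $\exp(\tau_0a)=1$ for some $\tau_0>0$, and at each $w\in W$ the linearized time-$\tau_0$ map of $q$ has fixed space exactly $T_wW$.

Assume also that, for some $(\nu_0,e_0)$,
$$\Sigma=W\cap\{J=\nu_0,\ \Psi^a=e_0\}\ \text{ is compact and nonempty, and }\ a\cdot w\notin\mathfrak g\cdot w\ \text{ on }\Sigma.\tag{3}$$

**Theorem E.** *Let $K$ be a compact $G\times T$-invariant neighbourhood of $\Sigma$ in $Y$. There are $\delta>0$ and a neighbourhood $\mathcal V$ of $\Sigma$ in $W$ with the following property. If $h$ is smooth and $G$-invariant, $\|h-h_0\|_{C^3(K)}<\delta$, $|e-e_0|<\delta$ and $x\in\mathcal V$, then $K\cap\{J=J(x),\ h=e\}$ contains at least $n_W(x)$ distinct RPOs of $h$.*

*In case (II), for any $\rho>0$ fixed in advance, we can require that these RPOs satisfy $\gamma(\tau)=\exp(-\xi)\gamma(0)$ with $|(\xi,\tau-\tau_0)|\le\rho$.*

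Sections 3–5 prove Theorem E, and Section 6 deduces Theorems A–D.

## 3. The symplectic class near a singular level

For a compact connected group $\Gamma$ with Lie algebra $\mathfrak k$, let $H_\Gamma^*$ be real Borel cohomology of Čech type. A class that vanishes on a compact invariant set vanishes on an invariant neighbourhood of it. On manifolds, $H^*_\Gamma$ is computed by the Cartan complex with differential $d_\Gamma=d-\iota_\eta$ [GS2].

A Hamiltonian action with momentum map $\Phi$ gives a class $u\in H^2_\Gamma$, represented by $u(\eta)=\omega+\Phi^\eta$. The pullback of $u$ under an orbit map $\Gamma/\Gamma'\to\Gamma\cdot x$ vanishes exactly when $\Phi(x)$ annihilates $\operatorname{Lie}\Gamma'$.

**Lemma 1.** *Let $N$ be a Hamiltonian $\Gamma$-manifold whose momentum map $\Phi$ is proper as a map into an open ball about $0$. If $\Phi(x)=0$ and $k=n_N(x)$, then $u^k\neq0$ in $H_\Gamma^*(N)$.*

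*Proof.* We may assume that $k\ge1$ and that $N$ is connected, of dimension $2l$. Choose $\chi\ge0$ in $C_c^\infty(\mathfrak k)$, equal to $1$ on the unit ball. For large $s$ put
$$I(s)=s^l\int_N\chi(s\Phi)\,\omega^l/l!.$$

Use (N) at $x$. Split $V_x=V'\oplus V''$, where $V'$ is the subspace fixed by $\mathfrak k_x$ and $V''$ is its symplectic complement. Then $|\Phi|\le|\lambda|+C|v''|^2$ and $l=\dim\mathfrak m+k+\frac12\dim V''$. So $\{|\Phi|\le1/s\}$ has volume at least $c\,s^{k-l}$, and $I(s)\ge c\,s^k$ with $c>0$.

Suppose that $u^k=d_\Gamma\beta$. Then $\partial_s^ke^{su}=d_\Gamma(\beta e^{su})$. Evaluate at $i\eta$ and take the component of form degree $2l$:
$$\partial_s^k\big(s^le^{is\langle\Phi,\eta\rangle}\big)\,\omega^l/l!=d\big[\beta(i\eta)\,e^{s\omega}e^{is\langle\Phi,\eta\rangle}\big]_{2l-1}.$$
Integrate in $\eta$ against the Fourier transform of $\chi$. The left side becomes $\partial_s^k(s^l\chi(s\Phi))\,\omega^l/l!$. Since $\beta$ is polynomial in $\eta$, the bracket becomes a finite sum of smooth forms multiplied by derivatives of $\chi$ evaluated at $s\Phi$. It therefore has compact support for large $s$.

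Stokes' theorem gives $I^{(k)}(s)=0$ for large $s$. Hence $I(s)=O(s^{k-1})$, a contradiction. ∎

## 4. Lagrange multipliers at singular levels

In this section $G$ is connected and we work on $W$, assuming (3). Let $U\supset\Sigma$ be an open, relatively compact, $G\times T$-invariant subset of $W$ with $a\cdot w\notin\mathfrak g\cdot w$ on $\overline U$. By (F), the same holds with $a$ replaced by any $b$ close to $a$.

If $\exp(\tau_0b)=1$, the circle $S^1=\mathbb R/\tau_0\mathbb Z$ acts through $s\mapsto\exp(sb)$. Put
$$\Gamma=G\times S^1,\qquad\mathfrak k=\mathfrak g\oplus\mathbb R,\qquad\Phi=(J,\Psi^b).$$
Write elements of $\mathfrak k$ as $\eta=(\xi,\sigma)$, and let $B_\rho\subset\mathfrak k$ be the closed ball of radius $\rho$.

**Proposition 2.** *For every $\rho>0$ there is $\varepsilon>0$, independent of $b$ and $\tau_0$, with the following property. Suppose that $|b-a|<\varepsilon$, $x\in U$ and $|\Phi(x)-(\nu_0,e_0)|<\varepsilon$. Let $r$ be a smooth $\Gamma$-invariant function near $\overline U\times B_\rho$, with $C^2$ norm less than $\varepsilon$, such that*
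$$\partial_\eta r(w,\eta)\,\zeta=0\quad\text{whenever }\zeta\in\mathfrak g,\ \ \zeta\cdot w=0,\ \ [\zeta,\eta]=0.\tag{4}$$
*Let $O$ be the coadjoint orbit of $\Phi(x)$. Give $W\times O$ the momentum map $\Phi(w)-p$, and let $u$ be its class. Let $\mathcal S\subset\overline U\times O\times B_\rho$ be the critical set of*
$$L(w,p,\eta)=\langle\Phi(w)-p,\eta\rangle+r(w,\eta).$$
*If $u$ pulls back to zero on $\mathcal S$, then $L$ takes at least $n_W(x)$ different values on $\mathcal S$.*

By the Mostow–Palais theorem, embed a neighbourhood of $\overline U$ equivariantly in a unitary representation of $G$. Let $\mathfrak t$ be a Cartan subalgebra of $\mathfrak g$. Let $\Delta$ be the finite set of real linear forms on $\mathfrak t$ consisting of the weights of this representation and the roots of $G$.

Let $\Delta(w)$ be the set of weights $\alpha$ for which the weight component $w_\alpha$ is nonzero. The isotropy algebra of $w$ in $\mathfrak t$ is
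$$\mathfrak t_w=\bigcap_{\alpha\in\Delta(w)}\ker\alpha.$$

**Lemma 3.** *Let $X$ be a vector field near $\overline U$, equivariant under the maximal torus. Suppose that $\|dX\|\le\varepsilon$ when $X$ is viewed as a map to the representation. If $X(w)=\xi\cdot w$ with $\xi\in\mathfrak t$, then $|\alpha(\xi)|\le C\varepsilon$ for all $\alpha\in\Delta(w)$. The constant $C$ depends only on $\Delta$.*

*Proof.* Equivariance gives $dX(w)(\zeta w)=\zeta\xi w$ for $\zeta\in\mathfrak t$. Hence $|\zeta\xi w|\le\varepsilon|\zeta w|$.

List $\Delta(w)$ as $\alpha_1,\alpha_2,\dots$ in order of decreasing $|w_{\alpha_j}|$. Suppose that $\alpha_j$ is not in the span of its predecessors. Choose $\zeta$ annihilated by them, with $\alpha_j(\zeta)=1$ and $|\zeta|\le C$. Then
$$|\alpha_j(\xi)|\,|w_{\alpha_j}|\le|\zeta\xi w|\le\varepsilon|\zeta w|\le C\varepsilon|w_{\alpha_j}|.$$
The other weights in $\Delta(w)$ are linear combinations of these $\alpha_j$, with coefficients from a finite set. ∎

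**Lemma 4.** *For every $\delta>0$ there is a smooth equivariant map $\kappa:\mathfrak g\to\mathfrak g$ with bounded derivative, such that $\kappa(\mathfrak t)\subset\mathfrak t$, $|\kappa|\le C\delta$, and*
$$\alpha(\kappa(\xi))=\alpha(\xi)\quad\text{whenever }\xi\in\mathfrak t,\ \alpha\in\Delta,\ |\alpha(\xi)|\le\delta.\tag{5}$$
*At $\xi\in\mathfrak t$, the derivative $d\kappa$ acts on the real root plane $\mathfrak g_\beta$ by the scalar $\beta(\kappa(\xi))/\beta(\xi)$, read as $1$ if $\beta(\xi)=0$.*

*Proof.* Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-\delta,\delta]$, and supported in $[-2\delta,2\delta]$. For $I\subset\Delta$, let $\pi_I$ be the orthogonal projection of $\mathfrak t$ onto $(\bigcap_{\alpha\in I}\ker\alpha)^\perp$. On $\mathfrak t$ define
$$\kappa(\xi)=\sum_{I\subset\Delta}\ \prod_{\alpha\in I}\chi(\alpha(\xi))\prod_{\alpha\notin I}\big(1-\chi(\alpha(\xi))\big)\ \pi_I\xi.$$
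The coefficients sum to $1$, and $|\pi_I\xi|\le C\delta$ on the support of the $I$-th coefficient. So $|\kappa|\le C\delta$, and the derivative along $\mathfrak t$ is bounded. If $|\alpha(\xi)|\le\delta$, only sets $I$ containing $\alpha$ contribute, which gives (5).

This map is Weyl-equivariant. By (5) applied to the roots, the centralizer of $\xi$, which is connected, fixes $\kappa(\xi)$. So $\kappa$ extends equivariantly to $\mathfrak g$.

To check smoothness at $\xi_*\in\mathfrak t$, let $\mathfrak l$ be its centralizer. For $\xi\in\mathfrak t$ near $\xi_*$, (5) shows that $\kappa(\xi)-\xi$ lies in the centre of $\mathfrak l$. It is therefore invariant under the Weyl group of $\mathfrak l$. Smooth Weyl-invariant functions extend to smooth invariant functions on $\mathfrak l$ [Da]. Thus $\kappa$ is smooth on $\mathfrak l$ near $\xi_*$. Since $\mathfrak l$ is a slice at $\xi_*$, the map $\kappa$ is smooth on $\mathfrak g$.

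Finally, $d\kappa(\xi)[\zeta,\xi]=[\zeta,\kappa(\xi)]$ gives the formula on root planes, by continuity when $\beta(\xi)=0$. The scalars are bounded, by (5) and $|\kappa|\le C\delta$. ∎

*Proof of Proposition 2.* Extend $\kappa$ to $\mathfrak k$ by $\kappa(\xi,\sigma)=(\kappa(\xi),\sigma\chi(\sigma))$. Fix $\delta$ so small that $\kappa(\mathfrak k)\subset B_\rho$.

Choose a $G\times T$-invariant metric, and an invariant function $\theta\ge0$ in $C_c^\infty(U)$ that is positive on $G\Sigma$. By (3) and compactness there is $c_0>0$ such that, for all small $\varepsilon$,
$$|\Phi(w)-p|\ge c_0\quad\text{if }w\in\overline U,\ \theta(w)=0,\ p\in O.\tag{6}$$

For $R>1$, define an invariant $C^2$ function on $\overline U\times O\times\mathfrak k$ by
$$F(w,p,\eta)=\langle\Phi(w)-p,\eta\rangle+r(w,\kappa(\eta))-(|\eta|-R)_+^3.$$
The set $\{|F|\le1\}$ is compact. Call a zero of the vector field $-(\theta\nabla_wF,\nabla_pF,\nabla_\eta F)$ a *rest point*.

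**Claim.** *If $\varepsilon$ is small and then $R$ is large, every rest point with $|F|\le1$ satisfies*
$$\theta(w)>0,\qquad(w,p,\kappa(\eta))\in\mathcal S,\qquad F(w,p,\eta)=L(w,p,\kappa(\eta)).$$

Here $R$ may depend on $O$, but $\varepsilon$ does not.

At a rest point, $\nabla_\eta F=0$ reads
$$\Phi(w)-p+\ell=s\,\eta/|\eta|,\qquad \ell=\partial_\eta r(w,\kappa(\eta))\circ d\kappa(\eta),\qquad s=3(|\eta|-R)_+^2,\tag{7}$$
where the right side of the first equation is $0$ if $s=0$. We have $|\ell|\le C\varepsilon$. So $s$ and the cubic term of $F$ are bounded independently of $R$, and
$$F=\langle\Phi(w)-p,\eta\rangle+O(1).\tag{8}$$

Suppose first that $\theta(w)=0$. By (6) and (7), $s\ge c_0-C\varepsilon>0$. Hence $|\eta|>R$ and $\langle\Phi(w)-p,\eta\rangle\ge(c_0-2C\varepsilon)R$. By (8), $F>1$ for large $R$.

So we may assume $\theta(w)>0$. The equation $\nabla_pF=0$ says that $[p,\eta]=0$. After conjugation, $p$ and $\eta$ lie in $\mathfrak t\oplus\mathbb R$. The equation $\nabla_wF=0$ says that
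$$\xi\cdot w=-\sigma\,b\cdot w-X_{r(\cdot,\kappa(\eta))}(w).$$
Applying $d\varphi$, with $\varphi$ from (F), gives $|\sigma|\le C\varepsilon$. The right side is therefore the value of a torus-equivariant vector field of $C^1$ norm at most $C\varepsilon$. By Lemma 3, for small $\varepsilon$,
$$|\sigma|<\delta,\qquad|\alpha(\xi)|<\delta\ \text{ for }\alpha\in\Delta(w),\qquad|\eta-\pi\eta|\le1,$$
where $\pi$ is the orthogonal projection onto $\mathfrak t_w$. Now (5) gives
$$\kappa(\eta')-\eta'\in\mathfrak t_w\quad\text{for all }\eta'\in\mathfrak t\oplus\mathbb R\text{ near }\eta.\tag{9}$$

Put $\ell_0=\partial_\eta r(w,\kappa(\eta))$. This covector is invariant under $\mathfrak t_w$, and it annihilates $\mathfrak t_w$ by (4). We check that $\ell=\ell_0$.

* On $\mathfrak t\oplus\mathbb R$, this follows from (9).
* If a root $\beta$ vanishes on $\mathfrak t_w$, then $d\kappa$ is the identity on $\mathfrak g_\beta$, by (9) and Lemma 4.
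* Otherwise $\ell_0$ vanishes on $\mathfrak g_\beta$ by invariance, and so does $\ell$.

Projecting (7) onto $\mathfrak t_w$ now gives
$$\pi(\Phi(w)-p)=s\,\pi\eta/|\eta|.$$
The left side takes only finitely many values. Indeed, there are finitely many algebras $\mathfrak t_w$, the corresponding component of $\Phi$ is locally constant on the fixed set of each, $\overline U$ is compact, and $O\cap(\mathfrak t\oplus\mathbb R)$ is finite. So its nonzero values have norm at least some $c_1>0$, independent of $R$.

If $s>0$, then $|\pi\eta|\ge R-1$, and hence $\langle\Phi(w)-p,\pi\eta\rangle\ge c_1(R-1)$. By (8), $F>1$ for large $R$. Therefore $s=0$, and (7) becomes $\partial_\eta L(w,p,\kappa(\eta))=0$.

The $w$-derivative of $L$ vanishes at this point by (9). The $p$-derivative vanishes because $p$ and $\kappa(\eta)$ commute. Finally, $\Phi(w)-p=-\ell_0$ annihilates $\eta-\kappa(\eta)\in\mathfrak t_w$, so the values of $F$ and $L$ agree. This proves the Claim.

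**Minimax.** Assume also $\varepsilon<1/4$. Put
$$X=U\times O\times\mathfrak k,\qquad X^c=X\cap\{F<c\},\qquad k=n_W(x)-1.$$
Let $\Theta\in H_\Gamma^*(X,X\setminus\{\eta=0\})$ be the Thom class of the factor $\mathfrak k$. Since $|F|<1/4$ on $\{\eta=0\}$, we can define
$$c_j=\inf\{c\ge-\tfrac12:\ \Theta u^j\ne0\text{ in }H_\Gamma^*(X^c,X^{-1/2})\},\qquad 0\le j\le k.$$
These numbers are nondecreasing in $j$ and at least $-1/4$.

We show that they are at most $1/2$. Let $N=\{(w,p)\in U\times O:|\Phi(w)-p|<t\}$, with $t>0$ small and $t(R+1)\le1/4$. By (6), its momentum map is proper over the ball of radius $t$.

The symplectic normal space of $N$ at $(x,\Phi(x))$ is that of the $\Gamma$-manifold $W$ at $x$. It equals $v^\omega/\mathbb Rv$, where $v\in V_x$ is the class of $b\cdot x$. This vector is nonzero and fixed by $\mathfrak g_x=\mathfrak k_x$. So $n_N(x,\Phi(x))=k$.

By Lemma 1 and the Thom isomorphism, $\Theta u^k$ is nonzero on the pair $(N\times B_{R+1},\,N\times\partial B_{R+1})$. This pair lies in $(X^{1/2},X^{-1/2})$, so $c_k\le1/2$.

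The rest points in $\{|F|\le1\}$ form a compact subset of $X$. By the Claim and the hypothesis on $\mathcal S$, the class $u$ vanishes on this set. It therefore vanishes on an invariant open neighbourhood $\mathcal N$ of it.

Rescale the vector field above so that it is bounded, and let $\psi$ be its time-one map. It is equivariant, preserves $X$, and strictly decreases $F$ away from rest points. For $|c|\le1/2$ and small $\epsilon'>0$,
$$\psi(X^{c+\epsilon'})\subset X^{c-\epsilon'}\cup\mathcal N,$$
and $\mathcal N$ can be omitted if no rest point has value $c$. Indeed, a sequence of counterexamples with $\epsilon'\to0$ would accumulate at a point $y$ with $F(y)=F(\psi y)=c$. Such a point is a rest point and lies in $\mathcal N$.

The map $\psi$ is homotopic to the identity through maps preserving all sublevel sets. So each $c_j$ is the value of $F$ at a rest point.

Suppose that $c_j=c_{j+1}=c$. Then $\Theta u^j$ vanishes on $(X^{c-\epsilon'},X^{-1/2})$, and $u$ vanishes on $\mathcal N$. Their product vanishes on $(X^{c-\epsilon'}\cup\mathcal N,X^{-1/2})$, and hence on $(X^{c+\epsilon'},X^{-1/2})$. This contradicts $c_{j+1}=c$.

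So the $k+1$ minimax values are distinct. By the Claim they are values of $L$ on $\mathcal S$. ∎

## 5. Proof of Theorem E

**Step 1: no short relative periods.** By (F), after shrinking $K$ there is a $G$-invariant map $\varphi$ with $d\varphi(X_{h_0})\ne0$ on $K$. Taylor's formula then gives $\tau_*>0$ such that $\varphi(\gamma(t))\ne\varphi(\gamma(0))$ for $0<|t|<\tau_*$. This holds for every trajectory $\gamma$ in $K$ of every $h$ sufficiently $C^2$-close to $h_0$.

So $K$ contains no relative equilibrium of $h$, and all relative periods in $K$ are at least $\tau_*$. Choose a $G\times T$-invariant set $U\subset W$ as in Section 4, with $\overline U$ in the interior of $K$.

**Step 2: a rotating frame.** In case (II), put $b=a$. In case (I), we will choose $b$ near $a$ and $\tau_0\ge1$ with $\exp(\tau_0b)=1$ in Step 4. Put
$$S_t=\exp(t\tau_0b),\qquad P=h-\Psi^b-q=(h-h_0)+\Psi^{a-b}.$$
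For $\eta=(\xi,\sigma)$ and $\tau=\tau_0+\sigma$, consider the 1-periodic Hamiltonian
$$\mathcal H_t^\eta=\tau\,h\circ S_t-\tau_0\Psi^b+J^\xi=\Phi^\eta+\tau q+\tau P\circ S_t.$$
A path $y$ is a trajectory of $\mathcal H^\eta$ exactly when
$$\gamma(\tau t)=\exp(-t\xi)\,S_t\,y(t)\tag{10}$$
defines a trajectory $\gamma$ of $h$. If $y$ is 1-periodic, then $\gamma(\tau)=\exp(-\xi)\gamma(0)$.

Put $e_1=\Psi^b(x)$. For a loop $y$ that is $C^1$-close to a constant, let $D_y$ be a small disc bounded by $y$, and define
$$\mathcal A(y,\eta)=\int_{D_y}\omega+\int_0^1\mathcal H_t^\eta(y(t))\,dt+\sigma(e_1-e).$$
Its derivative in $y$ is $\int_0^1\omega(X_{\mathcal H^\eta_t}-\dot y,\cdot)\,dt$. So its critical points in $y$ are the 1-periodic trajectories. It is affine in $\eta$, with
$$\partial_\eta\mathcal A=\Big(\int_0^1J(y)\,dt,\ \ \int_0^1h(S_ty)\,dt+e_1-e\Big).\tag{11}$$
It is invariant under $G\times S^1$, where $\tau_0s\in S^1$ acts by $y\mapsto S_s\,y(\cdot+s)$. Under (10), this element shifts time by $\tau s$ and applies $\exp(s\xi)$.

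**Step 3: reduction to finite dimensions.** Use a $G\times T$-invariant metric. By the inverse function theorem, every loop that is $C^1$-close to a constant near $\overline U$ has a unique expression $y=\exp_wz$. Here $w\in W$, and $z$ is a small element of
$$\mathcal Z_w=\Big\{z\in C^1(\mathbb R/\mathbb Z,T_wY):\ \int_0^1z\,dt\in(T_wW)^\omega\Big\}.$$

The equation $\partial_z\mathcal A=0$ says that the continuous loop of covectors
$$t\mapsto(d\exp_w)^*_{z(t)}\,\omega(X_{\mathcal H_t^\eta}-\dot y,\cdot)\ \in T_w^*Y$$
is constant and annihilates $(T_wW)^\omega$. Identifying covectors with vectors by $\omega$, we regard this as a smooth equation with values in $C^0(\mathbb R/\mathbb Z,T_wY)/T_wW$.

If $P=0$, then $z=0$ solves this equation for every $\eta$, since $X_{\mathcal H^\eta}$ is then autonomous and tangent to $W$. At $\eta=0$ the linearization is
$$z\mapsto\tau_0A_wz-\dot z,$$
where $A_w$ is the linearization of $X_q$ at $w$. The map $A_w$ vanishes on $T_wW$ and preserves $(T_wW)^\omega$. On loops in $T_wW$, the linearization is an isomorphism from loops of mean zero to loops modulo constants. On loops in $(T_wW)^\omega$, which occur only in case (II), it is invertible because $e^{\tau_0A_w}$ has no fixed vector there.

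The implicit function theorem now gives $\rho_0>0$ with the following property. If
$$\|P\|_*:=(1+\tau_0)\|P\|_{C^3(K)}$$
is small, the equation has a unique small solution $z(w,\eta)$ for $w$ near $\overline U$ and $|\eta|\le\rho_0$. This solution is smooth. It tends to zero, together with two derivatives in $(w,\eta)$, as $\|P\|_*\to0$.

In case (I), these statements are *uniform in $\tau_0$ and in $b$ near $a$*. Indeed, the equation with $P=0$ does not involve $\tau_0$. The estimates for the remaining term involve only spatial derivatives of $\tau P\circ S_t$ of order at most three. These are bounded by $C\|P\|_*$, because $S_t$ lies in the compact group $T$.

By uniqueness, $y(w,\eta)=\exp_wz(w,\eta)$ is $G\times S^1$-equivariant. Define an invariant function $r$ by
$$\mathcal A(y(w,\eta),\eta)=\Phi^\eta(w)+r(w,\eta).$$
Then $r\to0$ in $C^2$ as $\|P\|_*+|e_1-e|\to0$, with the same uniformity.

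If $\zeta\in\mathfrak g$ fixes both $w$ and $z$, it fixes the geodesic from $w$ to $y(t)$ pointwise. So $dJ^\zeta=0$ along this geodesic, and
$$J^\zeta(y(t))=J^\zeta(w).\tag{12}$$
By equivariance, this applies whenever $\zeta$ fixes $w$ and $\eta$. Together with (11), it proves (4).

**Step 4: choice of constants.** Fix $\rho<\min(\rho_0,\tau_*/2,1)$, with $\rho<\tau_0$ in case (II). We also take $\rho$ small enough for the Lie group arguments in Steps 5 and 6. These depend only on $G$ and on the finitely many orbit types in $K$. Let $\varepsilon$ be given by Proposition 2 for the identity component of $G$.

In case (I), Dirichlet's theorem gives $\tau_0\ge1$ for which $\tau_0a$ is as close as we wish to the lattice $\ker\exp$. Write the nearby lattice point as $\tau_0b$. Then $(1+\tau_0)|a-b|$ is as small as we wish.

With $b$ and $\tau_0$ fixed, choose $\delta$ and $\mathcal V$ small. In both cases we obtain
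$$|b-a|<\varepsilon,\qquad|\Phi(x)-(\nu_0,e_0)|<\varepsilon,\qquad\|r\|_{C^2}<\varepsilon.$$

**Step 5: points of $\mathcal S$ give RPOs.** Let $(w,p,\eta)\in\mathcal S$ and $y=y(w,\eta)$. Then $y$ is a 1-periodic trajectory of $\mathcal H^\eta$, and $p=\partial_\eta\mathcal A$. By Step 1, (10) defines an RPO $\gamma$ in $K$. The second component of (11) gives $h(\gamma)=e$.

Conservation of momentum shows that $\exp\xi$ fixes $J(\gamma)$. Since $\xi$ is small, $[\xi,J(\gamma)]=0$. So $J(y(t))$ is constantly equal to $J(\gamma)$, and by (11) this value is conjugate to $J(x)$. A translate of $\gamma$ therefore lies on the required level.

Both $w$ and $p$ are determined by $y$. So is the critical value, since $\mathcal A$ is affine in $\eta$:
$$L(w,p,\eta)=\mathcal A(y,\eta)-\langle p,\eta\rangle=\mathcal A(y,0).\tag{13}$$

**Step 6: counting.** We show that if two points of $\mathcal S$ give the same RPO, their loops $y,y'$ lie in one $G\times S^1$-orbit.

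After applying an element of this group, we may assume that the two trajectories (10) are the same curve $\gamma$. If $\tau\ne\tau'$, then $|\tau-\tau'|\le2\rho$ would be a relative period, contrary to Step 1. So $\tau=\tau'$.

The isotropy group $G_\gamma$ is constant along $\gamma$, so $\exp\xi$ normalizes it. Hence $\operatorname{ad}\xi=\log\mathrm{Ad}_{\exp\xi}$ preserves $\mathfrak g_\gamma$. The element $\exp(\xi)\exp(-\xi')$ lies in $G_\gamma$ and is close to the identity. It is thus the exponential of a small element of $\mathfrak g_\gamma$.

The Campbell–Hausdorff formula now gives $\xi'-\xi\in\mathfrak g_\gamma$. Therefore $\exp(t\xi')\in\exp(t\xi)G_\gamma$ for all $t$, and (10) gives $y'=y$.

If the level contains infinitely many distinct RPOs in $K$, we are done. Otherwise the loops arising from $\mathcal S$ form finitely many orbits of $\Gamma=G^0\times S^1$. The projection $\mathcal S\to W\times O$ factors continuously through these orbits.

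Let $\zeta$ belong to the isotropy algebra of such a loop. It fixes $w$, so $\zeta\in\mathfrak g$, because $b\cdot w\notin\mathfrak g\cdot w$. By (11) and (12), $\langle\Phi(w)-p,\zeta\rangle=0$. So $u$ pulls back to zero on each of these orbits, and hence on $\mathcal S$.

Proposition 2 gives $n_W(x)$ different values of $L$ on $\mathcal S$. By (13) and the first part of this step, they belong to distinct RPOs. ∎

## 6. Proofs of Theorems A–D

If $m$ is a nondegenerate minimum, the quadratic map $(Q,J_V)$ vanishes only at $0$. Hence
$$|v|^2\le C\big(|Q(v)|+|J_V(v)|\big).\tag{14}$$
Both $Q$ and $J_V$ are conserved by $e^{tA}$, so this one-parameter group is bounded. Its closure is a torus commuting with $H$.

### Theorem A

We use the reduction in [GL, §2], which holds for every proper action. There is an $H$-invariant function $h_V=Q+O(|v|^3)$ near $0\in V$, and an isomorphism from a neighbourhood of the vertex of $Z/H$ onto a neighbourhood of $[m]$ in $M_\mu$. This isomorphism identifies $h_V$ with $h-h(m)$ and intertwines the reduced flows.

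We may assume $n\ge1$. Apply case (I) of Theorem E to the group $H$, with $Y=V$, $h_0=Q$ and $\Sigma=Z\cap\{Q=1\}$. This set is compact by (14). If $dQ=dJ_V^\zeta$ at some $v\in\Sigma$, Euler's identity would give $1=Q(v)=J_V^\zeta(v)=0$. So (3) holds.

By (S) and homogeneity, some $x\in\Sigma$ has $n_V(x)\ge n$. The functions $E^{-1}h_V(\sqrt E\,v)$ converge to $Q$ in $C^3$ on compact sets as $E\to0$. Theorem E gives $n$ RPOs on their level $1$, and rescaling finishes the proof. ∎

### The rescaled model

Let $G$ be compact. By the cross-section theorem [GS1], the preimage under $J$ of a small ball about $\mu$ in $\mathfrak g_\mu$ is a flow-invariant Hamiltonian $G_\mu$-manifold. It has the same reduced spaces and reduced flows near $\mu$. So we may replace $G$ by $G_\mu$, and then subtract constants to get $\mu=0$ and $h(m)=0$.

By (N), we may work near the zero section of $Y=Y(V)$. The dilation
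$$D_t[g,\lambda,v]=[g,t^2\lambda,tv]$$
multiplies both $\omega$ and $J$ by $t^2$. Taylor's formula gives
$$h=h_0+O\big(|\lambda|^2+|\lambda||v|+|v|^3\big),\qquad h_0=\langle\lambda+J_V(v),\xi_0\rangle+Q(v).\tag{15}$$
So $h_t=t^{-2}h\circ D_t$ converges to $h_0$ in $C^\infty$ on compact sets as $t\to0$.

### Theorem B

The first term of $h_0$ generates right translation by $\exp(t\xi_0)$ on $T^*G$. The second generates $e^{tA}$ on $V$. These flows have compact closures, and they commute with each other and with $G\times H$. So $h_0=\Psi^a$ for a Hamiltonian action of a torus $T$ on $Y$ that commutes with $G$ and with $D_t$.

Only finitely many isotropy algebras occur for $\mathfrak t\oplus\operatorname{Lie}T$, since by dilation each occurs near the compact zero section. For each one containing an element of the form $(\zeta,-a)$, choose one such $\zeta$. These are the $\zeta_j$.

Suppose that $J(y)=\nu\in\mathfrak t$ and $a\cdot y=\zeta\cdot y$ for some $\zeta\in\mathfrak g$. Then $[\zeta,\nu]=0$. After moving $y$ by $G_\nu$, we may assume $\zeta\in\mathfrak t$. So $y$ is a critical point of some $h_0-J^{\zeta_j}$. This function is homogeneous under $D_t$, so it vanishes at $y$:
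$$h_0(y)=\langle\nu,\zeta_j\rangle.\tag{16}$$

On the level $\{J=\nu,\ h=E\}$ we have $|\lambda|\le|\nu|$ and $|J_V(v)|\le|\nu|$. By (14) and (15), in a sufficiently small tube $\mathcal U$,
$$|\lambda|+|v|^2\le C(|E|+|\nu|).\tag{17}$$
Likewise, (14) shows that $(J,h_0)$ is proper on $Y$.

Suppose the theorem fails for some $c$ along a sequence $(E_i,\nu_i)\to0$, with points $x_i$ at which the reduced spaces have dimensions $2n_i$. Put $t_i^2=|E_i|+|\nu_i|$. By (17), we may assume that $t_i^{-2}(E_i,\nu_i)\to(e_0,\nu_0)$ and that $D_{t_i}^{-1}x_i$ converges to a point of the compact set $\Sigma=\{J=\nu_0,\ h_0=e_0\}$.

By (1), $e_0\ne\langle\nu_0,\zeta_j\rangle$ for every $j$. So (16) shows that (3) holds. By (S), there are points $x_i'$ with the same limit, with $J(x_i')=t_i^{-2}\nu_i$ and $n_Y(x_i')\ge n_i$.

Apply case (I) of Theorem E to $h_{t_i}$, with $e=t_i^{-2}E_i$ and $x=x_i'$. For large $i$ it gives $n_i$ distinct RPOs, a contradiction. ∎

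### Theorem C

Since $G$ fixes $\xi_0$, we may replace $h$ by $h-J^{\xi_0}$ without changing the flow on $M/G$. Then $h_0=Q$.

The null space of $\omega|_{V_0}$ is invariant under $A$ and $H$. So $Q(v)=\frac12\omega(Av,v)$ and $J_V$ both vanish on it, and by hypothesis it is zero. Thus $V=V_0\oplus V_1$ with $V_1=V_0^\omega$, and $e^{\tau_0A}$ has no nonzero fixed vector in $V_1$.

Let $T=\mathbb R/\tau_0\mathbb Z$ act by $e^{sA}$ on $V_0$ and trivially on $V_1$. We are in case (II), with
$$W=Y(V_0),\qquad\Psi^a=Q(v_0),\qquad q=Q(v_1).$$
As in (14), the map $(J,Q)$ is proper on $W$. So $\Sigma=W\cap\{J=0,\ Q=1\}$ is compact, and homogeneity gives (3) as before.

By properness, $W\cap\{|J|\le c,\ Q=1\}$ lies in the interior of $\mathcal V$ for small $c$. Now use (S), apply Theorem E to $h_{\sqrt E}$ with $e=1$, and rescale. ∎

### Theorem D

Again we may assume $\xi_0=0$, and the same argument shows that $V_0$ is symplectic. The hypothesis makes $J$ proper on $Y(V_0)$. If $\nu=0$, then $n=0$ and $m$ itself suffices.

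Otherwise rescale by $t=|\nu|^{1/2}$, so that $x$ lies in the compact set $Y(V_0)\cap\{|J|=1\}$. Fix a compact invariant neighbourhood $K'$ of this set in $Y$.

We add an uncoupled oscillator of small period $\tau_0$. On $Y\times\mathbb C$, put
$$\Psi^a=\pi|z|^2/\tau_0,\qquad q=Q,\qquad W=Y(V_0)\times\mathbb C,\qquad K=K'\times\{|z|\le2\}.$$
For small $\tau_0$ we have $\ker(e^{\tau_0A}-1)=\ker A$, so (II) holds. Condition (3) holds with $e_0=\pi/\tau_0$ and any unit vector $\nu_0\in J(Y(V_0))$. Also $n_W(x,1)=n_{Y(V_0)}(x)+1$.

By (S) and Theorem E, the Hamiltonian $h_t+\Psi^a$ has at least $n+1$ distinct RPOs with momentum $J(x)$ and energy $e_0$. By compactness, this holds for all small $t$, uniformly in $x$.

Let $\gamma$ be the $Y$-component of one of these RPOs. Then $y(s)=\exp(s\xi)\gamma(\tau s)$ is a 1-periodic trajectory in $K'$ of the autonomous field $X=\tau X_{h_t}+X_{J^\xi}$. Embed $Y$ in a Euclidean space. If $\tau_0$ and $\rho$ were chosen small, then $\|dX\|<2\pi$ on $K'$. Since $\ddot y=dX(\dot y)$, Wirtinger's inequality
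$$2\pi\|\dot y\|_{L^2}\le\|\ddot y\|_{L^2}$$
forces $\dot y=0$. So $\gamma$ is a relative equilibrium. Its velocity $-\xi/\tau$ is small if $\rho\ll\tau_0$.

The energy determines $|z|$ from $\gamma$. Distinct RPOs therefore give distinct relative equilibria. ∎

## 7. Sharpness

**The number $n$ cannot be increased.** Let $S^1$ act on $\mathbb C^{n+1}$, with
$$J=\tfrac12\big(|z_1|^2+\dots+|z_n|^2-|z_0|^2\big),\qquad h=\tfrac12\sum_{j=0}^n\lambda_j|z_j|^2,$$
where the $\lambda_j>0$ are rationally independent. The reduced space at $0$ has dimension $2n$, and its stratum through the origin is a point.

On $\{J=0,\ h=E\}$ with $E>0$ we have $z_0\ne0$. The invariant $z_0z_j$ rotates with frequency $\lambda_0+\lambda_j$, and these frequencies are pairwise incommensurable. So an RPO has exactly one nonzero $z_j$ with $j\ge1$. Each level has exactly $n$ RPOs.

**Condition (1) cannot be omitted.** For $n\ge4$ there is a smooth embedded sphere $S^{2n-1}\subset\mathbb R^{2n}$ without closed characteristics [Gi]. Scale it into a Darboux ball of $\mathbb{CP}^n$, and write it as a regular level $\{f=1\}$ of a smooth function $f$. On $\mathbb C^{n+1}$, with the Hopf action, put
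$$J=\tfrac12|z|^2,\qquad h=\tfrac12|z|^2+e^{-1/|z|^2}f([z]).$$
The origin is a nondegenerate minimum. For every $\nu>0$, the level
$$\{J=\nu,\ h=\nu+e^{-1/(2\nu)}\}$$
is compact, regular and nonempty, and it contains no RPO. These levels approach the line $E=\nu$ without lying on it. So it is not enough to exclude only the hyperplanes in Theorem B.
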